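\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EX}{\mathbf{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\ssum}{\texttt{sum}}
\newcommand{\probe}{\texttt{probe}}
\newcommand{\weigh}{\texttt{weigh}}
\newcommand{\est}{\texttt{estimate}}
\newcommand{\cnt}{\texttt{count}}
\newcommand{\proc}[2]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}#1\par\smallskip\begin{compactenum}#2\end{compactenum}\end{minipage}}\par\medskip}

\title{A second moment proof of sublinear triangle counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

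\begin{document}
\maketitle

\begin{abstract}
Eden, Levi, Ron, and Seshadhri showed that degree, neighbor, and edge queries suffice to $(1+\eps)$-approximate the number $t$ of triangles in a graph with $n$ vertices and $m$ edges, in expected time $\poly(\eps^{-1}\log n)(n/t^{1/3}+m^{3/2}/t)$. This paper gives a short, self-contained proof. It uses one unbiased estimator, and no tail bounds except those of Markov and Chebyshev. As a byproduct, the $\poly(\eps^{-1}\log n)$ factor becomes $O(\eps^{-2})$.
\end{abstract}

\section{Introduction}

Triangle counting is among the most basic tasks in graph analysis, and the graphs of interest are often too large to read. Eden, Levi, and Ron~\cite{ELR15} discovered that the count can be approximated in sublinear time. Seshadhri~\cite{Ses15} simplified their algorithm, and the two works were merged in~\cite{ELRS17}. A further simplification is due to Eden, Levi, Ron, and Rubinfeld~\cite{ELRR25}. We show that the theorem follows from a single variance calculation, once the triangles are suitably distributed among the vertices.

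Here is the setting. The graph $G=(V,E)$ is simple and undirected, with $V=[n]$. It has $m$ edges and $t$ triangles. The algorithm is told $n$, but neither $m$ nor $t$, and it sees $G$ through three kinds of queries.

\medskip
\begin{asparaitem}
\item Degree queries return the degree $d_v$ of a given vertex $v$.
\item Neighbor queries return the $i$th neighbor of $v$, given $v$ and $i\le d_v$.
\item Edge queries tell whether two given vertices are adjacent.
\end{asparaitem}
\medskip

As usual, a query, an arithmetic operation, and the choice of a random index each take unit time. We prove Theorem~1 of~\cite{Ses15} in the following sharper form.

\begin{theorem}\label{thm:main}
There is an algorithm that, given $\eps\in(0,1)$ and query access to $G$, returns a number in $[(1-\eps)t,(1+\eps)t]$ with probability at least $3/4$, in expected time
\[
O\bigl(\eps^{-2}(n/t^{1/3}+m^{3/2}/t)\bigr).
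\]
\end{theorem}

When $t=0$ the time bound says nothing, but the algorithm still halts and returns $0$. It stores only a constant number of numbers at any time.

\subsection{Previous work}

The obstacle to sampling is that a few vertices may carry most of the triangles, and a uniform sample will miss them. The proofs in~\cite{Ses15,ELRS17} recognize such vertices by a randomized test, give up the triangles that consist only of such vertices, and reweight the rest. If uniform random \emph{edges} are also available, the obstacle disappears and very simple algorithms are known~\cite{AKK19,FGP20}. They do not yield Theorem~\ref{thm:main}: simulating their edge samples with~\cite{EMR21} multiplies the term $n/t^{1/3}$ by $(m^{3/2}/t)^{1/6}$.

The simplest earlier proof that we know, and the closest to ours, is the clique algorithm of~\cite[\S4.1]{ELRR25}. It sorts triangles into three classes by comparing their least degree with $t^{1/3}$ and $\sqrt m$, and has a sampler for each class. Two of the samplers use a data structure built on a vertex sample, in which \emph{every} vertex of large degree must have nearly the expected number of neighbors. The proof is completed by an edge counting algorithm~\cite{Fei06,GR08} and a general search theorem~\cite{ERS20}. Our proof needs no simultaneous guarantee for all vertices, no data structure, and neither of these outside results. (Their method, on the other hand, also samples triangles almost uniformly, and extends to other subgraphs.)

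Several ideas below are borrowed. Comparing the least degree of a triangle with $t^{1/3}$ is from~\cite{ELRR25}. Reaching vertices of large degree through their neighbors appears there and in~\cite{ER18,ERS20,EMR21}. Our procedure \probe{} is Seshadhri's~\cite{Ses15} sampling version of the Chiba--Nishizeki algorithm~\cite{CN85}, with triangles ordered by degree as in~\cite{AKK19}. The final search follows the one that Eden and Seshadhri~\cite{ES26} use for the average degree. What we add is the weight function of Lemma~\ref{lem:wt}, which replaces the simultaneous guarantee by a one-line deterministic inequality, and an estimator built on it that is unbiased for all settings of its parameters.

\subsection{Main ideas}

Let each triangle be owned by its vertex of least degree, and think of $\theta\approx t^{1/3}$. A sample of $n/\theta$ vertices reveals the total if no vertex owns much more than $t/\theta\approx\theta^2$ triangles. This holds for vertices of degree at most $\theta$. A vertex of larger degree could own every triangle in the graph, so we make it hand its triangles to its neighbors, in equal shares. Each share is less than a $1/\theta$ fraction of what the donor had. Hence even a vertex adjacent to all the donors collects at most $t/\theta$. No triangle is lost, and no vertex is left with too many.

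The amount that a vertex now holds is a sum over its neighbors, and the terms are again sums over neighbors. We estimate these sums by uniform sampling too. The sampling rates involve a second parameter $b$, ideally about $\sqrt m$. Poor values of $b$ and $\theta$ affect the variance and the running time, but never the mean. So a very rough value of $b$ will do, and Markov's inequality keeps the search for $\theta$ from stopping early.

\section{Preliminaries}

Throughout, $h=\sqrt{2m}$, and $\Gamma(u)$ is the set of neighbors of $u$. Write $u\prec v$ if $d_u<d_v$, or if $d_u=d_v$ and $u<v$. Let $d^+_u$ count the neighbors $v$ of $u$ with $u\prec v$. Each of these has degree at least $d_u\ge d_u^+$, so $(d^+_u)^2\le 2m$.

For $v\in\Gamma(u)$, let $t_{uv}$ be the number of triangles $\{u,v,w\}$ with $u\prec v\prec w$. (It is zero if $v\prec u$.) Then $t_u=\sum_{v\in\Gamma(u)}t_{uv}$ counts the triangles whose first vertex is $u$. We will use only the following facts:
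\begin{equation}\label{eq:facts}
\sum_u t_u=t,\qquad t_u\le d_u^2,\qquad t_{uv}\le d^+_u\le h.
\end{equation}

The next procedure estimates a sum by taking one sample for every $r$ terms. Here $A$ is $V$ or a neighborhood, $r$ is any positive real, and $F$ is a possibly randomized procedure. Every call of every procedure uses fresh randomness.

\proc{$\ssum(A,r,F)$}{
\item If $A$ is empty, return $0$.
\item Draw $k=\lceil |A|/r\rceil$ independent uniform elements $a_1,\dots,a_k$ of $A$.
\item Return $(|A|/k)\sum_{i\le k}F(a_i)$.
}

\begin{lemma}\label{lem:sum}
The output of $\ssum(A,r,F)$ has mean $\sum_{a\in A}\EX[F(a)]$ and variance at most $r\sum_{a\in A}\EX[F(a)^2]$.
\end{lemma}

\begin{proof}
Assume $A\ne\emptyset$. The $F(a_i)$ are independent and identically distributed. So the mean is $|A|\,\EX[F(a_1)]$, and the variance is at most $(|A|^2/k)\,\EX[F(a_1)^2]\le r|A|\,\EX[F(a_1)^2]$. Now use that $a_1$ is uniform in $A$.
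\end{proof}

\section{High and low vertices}

Fix $\theta\in[1,n]$. A vertex is \emph{low} if its degree is at most $\theta$, and \emph{high} otherwise. The \emph{weight} of a vertex $x$ is
\[
\wt(x)=\ind{x\text{ low}}\,t_x+\sum_{y\in\Gamma(x)}\ind{y\text{ high}}\,\frac{t_y}{d_y}.
\]

\begin{lemma}\label{lem:wt}
$\sum_x\wt(x)=t$, and $\wt(x)\le\theta^2+t/\theta$ for every $x$.
\end{lemma}

\begin{proof}
A low vertex $u$ contributes $t_u$ to its own weight, and a high vertex $u$ contributes $t_u/d_u$ to each of $d_u$ weights. So the total is $\sum_u t_u=t$. By~\eqref{eq:facts}, the first term of $\wt(x)$ is at most $\theta^2$, and the second is at most $\sum_y t_y/\theta=t/\theta$.
\end{proof}

\subsection{Estimating a weight}

Fix also $b>0$. We first estimate $t_u/d_u$, for a vertex $u$ that is not isolated.

\proc{$\probe(u)$}{
\item Draw a uniform $v\in\Gamma(u)$. If $v\prec u$, return $0$.
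\item Return $\ssum(\Gamma(u),b,F)$, where $F(w)=\ind{v\prec w\text{ and }(v,w)\in E}$.
}

\begin{lemma}\label{lem:probe}
The output $P$ of $\probe(u)$ satisfies $\EX[P]=t_u/d_u$ and $\EX[P^2]\le(b+h)\EX[P]$. The expected running time is $O(1+h/b)$.
\end{lemma}

\begin{proof}
Given $v$, the output has mean $t_{uv}$ and variance at most $bt_{uv}$. This is trivial if $v\prec u$, and otherwise follows from Lemma~\ref{lem:sum}, since $F^2=F$. Thus $\EX[P^2\mid v]\le bt_{uv}+t_{uv}^2\le(b+h)t_{uv}$ by~\eqref{eq:facts}. Averaging over $v$ gives both moments. Step~2 is reached with probability $d^+_u/d_u$ and takes time $O(1+d_u/b)$. So the expected time is $O(1+d_u^+/b)$, and $d_u^+\le h$.
\end{proof}

To estimate $\wt(x)$, we write $t_x$ as $d_x$ copies of $t_x/d_x$, so that the whole weight is one sum over $\Gamma(x)$.

\proc{$\weigh(x)$}{
\item Return $\ssum(\Gamma(x),\theta^2/b,F)$, where
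\[
F(y)=\ind{x\text{ low}}\,\probe(x)+\ind{y\text{ high}}\,\probe(y).
\]
}

\begin{lemma}\label{lem:weigh}
The output $W$ of $\weigh(x)$ satisfies $\EX[W]=\wt(x)$ and
\[
\EX[W^2]\le\bigl(t/\theta+(3+2h/b)\theta^2\bigr)\wt(x).
\]
The expected running time is $O\bigl((1+bd_x/\theta^2)(1+h/b)\bigr)$.
\end{lemma}

\begin{proof}
If $x$ is isolated, then $W=\wt(x)=0$. Otherwise, Lemma~\ref{lem:probe} gives $\sum_{y\in\Gamma(x)}\EX[F(y)]=\wt(x)$. Since $(p+q)^2\le2p^2+2q^2$, it also gives $\EX[F(y)^2]\le2(b+h)\EX[F(y)]$. By Lemma~\ref{lem:sum}, $\EX[W]=\wt(x)$ and
\[
\EX[W^2]=\var(W)+\wt(x)^2\le\Bigl(\frac{\theta^2}{b}\cdot2(b+h)+\wt(x)\Bigr)\wt(x).
\]
Bound the weight inside the parentheses by Lemma~\ref{lem:wt}. For the time, $F$ is evaluated $\lceil bd_x/\theta^2\rceil$ times, each at expected cost $O(1+h/b)$.
\end{proof}

\section{The full algorithm}

The estimator chooses its own value of $b$, and then samples the weights.

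\proc{$\est(\theta)$}{
\item Set $D=\ssum(V,\theta,x\mapsto d_x)$ and $b=\theta+\sqrt D$.
\item Using this $b$, return $X=\ssum(V,\theta,\weigh)$.
}

All we need to know about $b$ is the following lemma, whose short proof is in \S\ref{sec:b}.

\begin{lemma}\label{lem:b}
$\EX[b]\le\theta+h$ and $\EX[h/b]\le10$.
\end{lemma}

\begin{theorem}\label{thm:var}
For every $\theta\in[1,n]$, we have $X\ge0$, $\EX[X]=t$, and $\var(X)\le t^2+23\,\theta^3t$.
\end{theorem}

\begin{proof}
No procedure returns a negative value. The weights add up to $t$, so Lemmas~\ref{lem:sum} and~\ref{lem:weigh} give $\EX[X\mid b]=t$ and
\[
\EX[(X-t)^2\mid b]\le\theta\bigl(t/\theta+(3+2h/b)\theta^2\bigr)t=t^2+(3+2h/b)\theta^3t.
\]
Average over $b$, using Lemma~\ref{lem:b}.
\end{proof}

\begin{theorem}\label{thm:time}
For every $\theta\in[1,n]$, $\est(\theta)$ takes expected time $O(n/\theta+m^{3/2}/\theta^3)$.
\end{theorem}

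\begin{proof}
Each step draws $\lceil n/\theta\rceil\le2n/\theta$ uniform vertices, whose expected degree is $h^2/n$. By Lemma~\ref{lem:weigh}, the expected time given $b$ is at most a constant times
\[
\frac n\theta\Bigl(1+\frac{bh^2}{n\theta^2}\Bigr)\Bigl(1+\frac hb\Bigr)=\frac n\theta\Bigl(1+\frac hb\Bigr)+\frac{h^2(b+h)}{\theta^3}.
\]
By Lemma~\ref{lem:b}, this has expectation at most $11n/\theta+(h/\theta)^2+2(h/\theta)^3$. The middle term is at most $1+(h/\theta)^3$, and $1\le n/\theta$.
\end{proof}

It remains to search for $\theta$. We may assume $\eps\le1/2$. Let $K=\lceil c/\eps^2\rceil$, where $c=24000$.

\proc{$\cnt(\eps)$}{
\item For $\theta=2^{\lfloor\log_2n\rfloor},\dots,4,2,1$:
\begin{compactenum}
\item Let $Y$ be the average of $K$ runs of $\est(\theta)$.
\item If $Y\ge\theta^3/2$, output $Y$ and halt.
\end{compactenum}
\item Output $0$.
}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
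If $t=0$, then every $Y$ is $0$, and so is the output. Otherwise, let $\tau$ be the power of two with $\tau^3\le t<8\tau^3$. Since $1\le t\le n^3$, it is one of the values of $\theta$. We name each round of the loop by its value of $\theta$, and call it \emph{accurate} if $|Y-t|\le\eps t$. Whatever happened in earlier rounds, Theorem~\ref{thm:var} gives the following.

\smallskip
\begin{compactenum}[(i)]
\item Round $2^i\tau$ halts with probability at most $2t/(2^i\tau)^3<16/8^i$, by Markov's inequality.
\item A round $\theta\le4\tau$ has $\theta^3\le64t$. By Chebyshev's inequality, it is inaccurate with probability at most $(1+23\cdot64)/(K\eps^2)\le1/16$.
\item An accurate round $\theta\le\tau$ halts, because $Y\ge t/2\ge\theta^3/2$.
\end{compactenum}
\smallskip

By (iii), the output is correct unless some round $\theta\ge8\tau$ halts, or one of the rounds $4\tau,2\tau,\tau$ is run and is inaccurate. By (i) and (ii), this has probability at most
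\[
\sum_{i\ge3}\frac{16}{8^i}+\frac3{16}=\frac1{28}+\frac3{16}<\frac14.
\]

For the time, put $C=K(n/\tau+m^{3/2}/\tau^3)$ and apply Theorem~\ref{thm:time}. For $i\ge0$, round $2^i\tau$ has expected cost $O(C/2^i)$. Round $\tau/2^i$ has expected cost $O(8^iC)$ if it is reached. By (ii) and (iii), it is reached with probability at most $16^{-i}$. Both series sum to $O(C)=O(\eps^{-2}(n/t^{1/3}+m^{3/2}/t))$.
\end{proof}

\section{A rough estimate of the number of edges}\label{sec:b}

Lemma~\ref{lem:b} is a weak form of Feige's result~\cite{Fei06} that sampled degrees rarely underestimate the average by much. We prove it through the degree ordering, as is done for the average degree in~\cite{Ses15,ES26}.

\begin{proof}[Proof of Lemma~\ref{lem:b}]
Since $\EX[D]=2m=h^2$, we have $\EX[b]\le\theta+\sqrt{\EX[D]}=\theta+h$.

The second bound is trivial if $m=0$, so let $m>0$. Let $D^+\le D$ be computed from the same sample as $D$, with $d^+_x$ in place of $d_x$. By Lemma~\ref{lem:sum} and~\eqref{eq:facts}, $\EX[D^+]=\sum_x d_x^+=m$ and $\var(D^+)\le\theta\sum_x(d^+_x)^2\le\theta hm$. Chebyshev's inequality gives
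\[
\Pr[D<m/2]\le\Pr[D^+<m/2]\le4\theta h/m=8\theta/h.
\]
If $D\ge m/2$ then $b\ge h/2$, and in any case $b\ge\theta$. Hence $\EX[h/b]\le2+(8\theta/h)(h/\theta)=10$.
\end{proof}

\end{document}
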